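\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}

\title{Measurable Factors of Non-Bipartite Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that Petersen's theorem on bridgeless cubic graphs holds Baire measurably, and measurably for hyperfinite graphs. More generally, for odd $r$, an $r$-regular Borel graph has such a perfect matching whenever every finite set of odd size is left by at least $r$ edges. Equivalently, every Borel point of Edmonds' perfect matching polytope with odd denominator can be rounded. This removes the bipartiteness assumption from a theorem of Bowen, Conley and Weilacher, and it extends to factors with prescribed degrees.
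\end{abstract}

\maketitle

\section{Introduction}

An $\mathbf{r}$\textbf{-graph} is an $r$-regular graph, with parallel edges allowed, in which every finite set of vertices of odd size is left by at least $r$ edges. Regular bipartite graphs are examples, and so are bridgeless cubic graphs, which have perfect matchings by Petersen's theorem of 1891 \cite{Pet}. In fact every $r$-graph has a perfect matching. Edmonds' theorem \cite{Edm} says more: reading multiplicities as weights, $r$-graphs are exactly the points of the perfect matching polytope with denominator $r$.

We ask when these matchings can be chosen measurably. In a \textbf{Borel graph}, the vertex set $V$ and the edge set $E$ are standard Borel spaces and the endpoint map is Borel. Three obstacles are known, all already present in bipartite graphs. For even $r$, Laczkovich \cite{Lac} and Conley and Kechris \cite{CK} found hyperfinite $r$-regular graphs with neither a measurable nor a Baire measurable perfect matching. For every $r\geq 2$, Marks \cite{Mar} found an $r$-regular forest with no Borel perfect matching, and Kun \cite{Kun} found a measure preserving one with no measurable perfect matching.

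For bipartite graphs there are no further obstacles. Bowen, Kun and Sabok \cite{BKS} found measurable perfect matchings in regular hyperfinite measure preserving graphs which are one-ended or have odd degree. Bowen, Poulin and Zomback \cite{BPZ} treated one-ended graphs in the category setting. Bowen, Conley and Weilacher \cite{BCW}, building on work of Conley and Miller \cite{CM}, then settled odd degree for category and for hyperfinite graphs with arbitrary measures.

Much less is known in the presence of odd cycles, where the general results rely on expansion. Cs\'oka and Lippner \cite{CL} constructed factor of iid perfect matchings in non-amenable Cayley graphs. Kastner and Lyons \cite{KL} obtained Baire measurable perfect matchings when Tutte's condition holds with a surplus proportional to volume. As far as we know, it was open whether Petersen's theorem holds in either setting.

We prove that it does, along with its analogue in every odd degree. No assumption is made on expansion, ends, or invariance of the measure.

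\begin{theorem}\label{th:main}
Let $G$ be a Borel $r$-graph with $r$ odd.
\begin{itemize}
\item For every compatible Polish topology on $V$, there is an invariant comeager Borel set on which $G$ has a Borel perfect matching.
\item For every Borel probability measure $\mu$ on $V$ such that $G$ is $\mu$-hyperfinite, there is an invariant conull Borel set on which $G$ has a Borel perfect matching.
\end{itemize}
For even $r$, both statements hold with ``perfect matching'' replaced by ``spanning subgraph whose components are single edges and bi-infinite paths''.
\end{theorem}

By the examples above, neither the parity condition, nor the exceptional set, nor hyperfiniteness can be removed.

The theorem extends to \textbf{$\mathbf f$-factors}, that is, subgraphs in which each vertex $v$ has degree $f(v)$. Write $\partial S$ for the set of edges leaving $S$, and $x(A)=\sum_{a\in A}x(a)$.

\begin{theorem}\label{th:factor}
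Let $G$ be a Borel graph of bounded degree, let $f:V\to\omega$ be Borel, and let $q$ be odd. Suppose that $x:E\to\{0,\frac1q,\ldots,1\}$ is Borel, that $x(\partial v)=f(v)$ for every vertex $v$, and that
\begin{equation}\label{eq:blossom}
x(\partial S\setminus A)+\sum_{e\in A}(1-x(e))\geq 1
\end{equation}
whenever $S$ is finite, $A\subseteq\partial S$, and $f(S)+|A|$ is odd. Then both conclusions of Theorem \ref{th:main} hold for $f$-factors.
\end{theorem}

These are the inequalities of the classical $f$-factor polytope, and every $f$-factor satisfies them. Thus, in both settings, an $f$-factor exists exactly when a definable point of the polytope with odd denominator exists.

The bipartite proofs round along cycles. This can violate the odd set inequalities, so we argue differently and use the bipartite theorem of \cite{BCW} for just one case. The central new case is that of a graph exhausted by odd sets with exactly $r$ boundary edges. There we first find an unordered family of $r$ perfect matchings. We then merge them, using the fact that among any three, one can be rerouted into another. For graphs with no nontrivial sets of this kind, we show that odd cycles can replace expansion in the method of Marks and Unger \cite{MU} and Kastner and Lyons \cite{KL}. In the measure setting we instead interpolate between two random perfect matchings. The use of extreme points there, and of a small multiple of the constant fractional matching as a reserve, is borrowed from \cite{BKS}.

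Our proof works everywhere for two-ended graphs in some cases, which suggests the following.

\begin{question}
For odd $r$, does every Borel $r$-graph of finite Borel asymptotic dimension have a Borel perfect matching?
\end{question}

We end the introduction with an application to regular factors.

\begin{cor}
Let $0<k<d$, and let $G$ be a $d$-regular Borel graph in which every finite set of odd size is left by at least $c\geq1$ edges. Both conclusions of Theorem \ref{th:main} hold for $k$-factors if
\begin{itemize}
\item $d$ is odd, and whichever of $k$ and $d-k$ is odd is at least $d/c$, or
\item $d$ is even, and $k$ is a multiple of the largest power of $2$ dividing $d$. In this case the assumption on odd sets is not needed.
\end{itemize}
\end{cor}

For odd $d$ this is the classical condition of B\"abler, Belck and Gallai, which is sharp for finite graphs (see \cite{BSW}). The second item answers the question in \cite{BCW} about $2$-factors when $d\equiv2\pmod 4$. We do not address that question for other $d$.

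\begin{proof}
Apply Theorem \ref{th:factor} to the constant function $k/d$, whose reduced denominator is odd. Inequality \eqref{eq:blossom} is automatic unless $A=\emptyset$ or $A=\partial S$. In the first case $k|S|$ is odd and we need $k|\partial S|\geq d$. In the second, since $|\partial S|\equiv d|S|\pmod 2$, the number $(d-k)|S|$ is odd and we need $(d-k)|\partial S|\geq d$.
\end{proof}

\section{The proof of Theorem \ref{th:main}}

We first reduce the theorem to three cases. Subsection \ref{sec:tower} treats one of them in both settings. The others are treated in Subsection \ref{sec:tutte} for category and completed in Subsection \ref{sec:measure} for measure. Subsection \ref{sec:factor} deduces Theorem \ref{th:factor}.

Graphs are locally finite and loopless. We write $E(S)$ for the set of edges inside $S$, and identify matchings with their indicator functions. An \emph{odd set} is a finite set of odd size. We use the following results.
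\begin{itemize}
\item (Tutte \cite{Tut}.) A graph $G$ has a perfect matching if and only if $G-X$ has at most $|X|$ odd components for every finite $X$.
\item (Edmonds \cite{Edm}.) A function $x:E\to[0,1]$ on a countable graph is the mean of a random perfect matching if and only if $x(\partial v)=1$ for all vertices $v$ and $x(\partial S)\geq1$ for all odd sets $S$. The infinite case follows by compactness from the matching polytope theorem for finite subgraphs. In an $r$-graph this applies to the constant $1/r$.
\item (\cite[Lemma 2.3]{BCW}.) A Borel graph without odd cycles which has a Borel fractional perfect matching with values in $\{0,\frac1r,\ldots,1\}$ has, in both settings, a Borel one with values in $\{0,1\}$ if $r$ is odd, and in $\{0,\frac12,1\}$ if $r$ is even.
\end{itemize}

\begin{definition}
An invariant Borel set is \emph{small} if it is meager or null, according to the setting. A \emph{solution} is a Borel perfect matching if $r$ is odd. If $r$ is even, it is a Borel function on the edges which on each component is the average of two perfect matchings.
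\end{definition}

It suffices to find a solution off a small set. For even $r$, the edges of value $\frac12$ form bi-infinite paths and even cycles, and the cycles can be rounded.

We use some standard Borel facts freely. Any Borel family of finite subsets of components has a Borel maximal disjoint subfamily and is a countable union of Borel disjoint subfamilies \cite[Lemma 7.3]{KM}. A Borel set of components is \emph{smooth} if we can select a nonempty finite subset of each in a Borel way. Such components have a Borel perfect matching, and we discard them. In particular all components are infinite.

Suppose a construction depends in a Borel way on $\alpha\in\omega^\omega$, and the requirement at each vertex is met for comeager many $\alpha$. By the Kuratowski--Ulam theorem, some $\alpha$ meets all requirements off a small set. We call this choosing $\alpha$ \emph{generically}.

In the measure setting we may assume that $\mu$ is quasi-invariant. We give $E$ the probability measure $\bar\mu(A)=\frac1r\int|A\cap\partial v|\,d\mu(v)$.

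We may treat countably many invariant Borel sets separately, and pass to quotients and auxiliary graphs. For measure this is done by pushing forward. For category, suppose that $H$ has a solution off a meager set for every compatible topology, and let $\pi$ be a countable-to-one Borel map from a Polish space $Y$ to $V(H)$. Up to a meager set, $Y$ is a countable union of $G_\delta$ sets on which $\pi$ is injective. For each of them, choose a topology on $V(H)$ in which its image is a clopen homeomorphic copy. The union of the resulting invariant sets has a solution, and its preimage is comeager.

\begin{definition}
An odd set $S$ in an $r$-graph is \emph{tight} if $|\partial S|=r$. The graph is \emph{strict} if only singletons are tight. It is a \emph{tower} if its connectedness relation is the increasing union of Borel equivalence relations $F_0\subseteq F_1\subseteq\cdots$ with tight classes, where $F_0$ is equality. It is \emph{odd at infinity} if, whenever a finite set is removed from a component, every infinite piece that remains contains an odd cycle.
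\end{definition}

Tight sets are connected. By parity, in a strict graph every odd set other than a singleton has at least $r+2$ boundary edges. A random perfect matching with mean $1/r$ almost surely meets the boundary of each tight set $S$ exactly once. So for each $e\in\partial S$, some matching covers $S$ and meets $\partial S$ only in $e$. Hence contracting a Borel family of disjoint tight sets gives an $r$-graph whose solutions lift to $G$.

On the two-ended components, fix a Borel disjoint family $\mathcal Z$ of finite connected sets which separate the ends, with a member in each component. The members in one component are linearly ordered up to reversal. So, off a smooth set, a Borel subfamily of $\mathcal Z$ accumulates at both ends of every component it meets.

\begin{lemma}\label{lem:cases}
It suffices to prove Theorem \ref{th:main} in the following cases.
\begin{enumerate}
\item $G$ is a tower.
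\item $G$ is strict and odd at infinity, and every component has at most two ends.
\item Every component has at least three ends.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that all components have at most two ends. Starting from equality, obtain $F_{n+1}$ from $F_n$ by merging a Borel maximal disjoint family of non-singleton tight sets of $G/F_n$. Let $F=\bigcup_nF_n$. Every $F$-class has at most $r$ boundary edges, so a component contains at most two infinite classes. If one of these is a proper subset of the component, their boundaries show that the component is smooth. The components which are single classes form a tower.

On the remaining components all classes are finite, and $G/F$ is strict by maximality. Replace $G$ by $G/F$, which has the same ends. The components without odd cycles are covered by \cite{BCW}. If a component has odd cycles but they all meet one finite set, then it has finitely many shortest odd cycles, so it is smooth. If it has two ends and exactly one has a bipartite neighborhood, then the members of $\mathcal Z$ which cut off a bipartite side accumulate at only one end, and again it is smooth. What is left is odd at infinity.
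\end{proof}

\subsection{Towers}\label{sec:tower}

\begin{lemma}\label{lem:tower}
Every tower has a solution off a small set.
\end{lemma}

\begin{proof}
Call the $F_n$-classes \emph{$n$-cells}, or cells of \emph{level} $n$.

\begin{claim}
We may assume that the edges of each component are partitioned into $r$ perfect matchings, called \emph{colors}, each meeting the boundary of every cell exactly once, and that having the same color is a Borel relation.
\end{claim}

\begin{proof}
A \emph{tame matching} of a cell $S$ consists of edges meeting $S$, covers $S$, and meets $\partial T$ exactly once for each cell $T\subseteq S$. Let $P(S)$ be the convex hull of these matchings. A \emph{weighting} is a Borel function $x:E\to\{0,\ldots,r\}$ such that $x/r$ restricts to a point of $P(S)$ for every cell $S$. The constant $1$ is a weighting.

A \emph{move} at $S$ replaces $x$, on the edges meeting $S$, by a sum of $r$ tame matchings. These must lie in the smallest face of $P(S)$ containing $x/r$, and their sum must agree with $x$ on $\partial S$.

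Making a move at every $n$-cell gives a weighting. Indeed, take a random tame matching of a larger cell with mean $x/r$. If it enters an $n$-cell through $e$, replace it there by a random one of the $x(e)$ new matchings through $e$.

Moreover, $x$ is an average of the outcomes of all moves at $S$, with all coefficients positive. To see this, represent $x/r$ by a distribution with full support on the vertices of the face, and for each $e\in\partial S$ take $x(e)$ independent samples conditioned on containing $e$. It follows that moves can only shrink the faces of larger cells. So a move at a larger cell which is available afterwards was also available before.

We make moves at an increasing sequence of levels, in such a way that each edge changes weight finitely often, off a small set.

In the measure setting, at each $n$-cell choose the move which maximizes the inner product with the current weighting $x_n$, computed with the conditional measure of $\bar\mu$. Then $\langle x_n,x_{n+1}\rangle\geq\|x_n\|_2^2$, so
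\[\|x_{n+1}-x_n\|_2^2\leq\|x_{n+1}\|_2^2-\|x_n\|_2^2.\]
These terms are summable and the weights are integers, so almost every edge stabilizes.

In the category setting, let each entry of $\alpha$ specify the next level and an index into a Borel enumeration of the moves at each cell. Given an edge $e$ and an initial segment of $\alpha$, choose the next entry to make the weight of $e$ as small as possible. No later move can lower this weight. As the weight is a positive average over all moves, none can raise it either. So we can choose $\alpha$ generically.

On every cell, the limit $x$ is a sum of $r$ tame matchings. Replace each edge $e$ by $x(e)$ copies. For each $(n+1)$-cell $S$, use such a sum to color the edges which meet $S$ and are not inside an $n$-cell. Then $\partial S$ has one edge of each color, as does $\partial T$ for each $n$-cell $T\subseteq S$. The cells form a tree, so these colorings glue together, uniquely up to a permutation of the colors on each component.
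\end{proof}

Let $k$ be the number of colors. If $k\leq2$ we are done. When $r$ is odd we argue by induction on odd $k$, deleting colors but keeping the cells and the original components. Wherever we can select a nonempty proper set of colors in a Borel way, either it or its complement has odd size, and the induction applies.

Let $S$ be a cell of level greater than $n$ and let $a$ be a color. An \emph{$a$-routing} of $S$ to level $n$ is a matching covering $S$ which meets $\partial S$ only in its edge of color $a$, meets $\partial T$ exactly once for each $n$-cell $T\subseteq S$, and inside $T$ agrees with the color of that edge. We say that it \emph{gives} $T$ this color. The color $a$ itself is the trivial $a$-routing. Routings compose: inside a cell given color $b$, we may substitute any $b$-routing to a lower level. A \emph{switchboard} is a choice of one $a$-routing for each color $a$.

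\begin{claim}\label{cl:triple}
For any $S$ and $n$ as above and any three colors $a,b,c$, there are an $a$-routing, a $b$-routing and a $c$-routing, using only these colors, such that at most three $n$-cells are given three different colors.
\end{claim}

\begin{proof}
Keep only the three colors. Contract the $n$-cells, and contract the complement of $S$ to a vertex $z$. Choose perfect matchings $M_a,M_b,M_c$ of this finite graph, using the edges of colors $a,b,c$ at $z$ respectively, whose union has as few vertices of degree $3$ as possible.

In the union, a path between vertices of degree $3$ through vertices of degree $2$ has its odd-numbered edges in one matching and its even-numbered edges in the other two. Suppress these paths and discard the components with no vertex of degree $3$. This gives a cubic graph $H$ properly colored by $a,b,c$.

Call a cycle of $H$ \emph{alternating} if every second edge has one fixed color. Every alternating cycle contains $z$. Otherwise, switching the corresponding matching along it would reduce the number of vertices of degree $3$. We show that $H$ has at most four vertices.

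The edges of colors $a$ and $b$ must form a Hamiltonian cycle $z=v_0,v_1,\ldots,v_{2q-1}$. Let $v_0v_p$ be the edge of color $c$ at $z$, and call the other edges of color $c$ chords. A chord $v_iv_j$ has $j-i$ even, since otherwise it closes an alternating cycle with $v_i\cdots v_j$. Two chords $v_iv_j$ and $v_hv_l$ with $i<h<j<l$ have $h-i$ even, since otherwise they form an alternating cycle with $v_i\cdots v_h$ and $v_j\cdots v_l$. So chords at consecutive vertices do not cross.

Every chord $v_iv_j$ with $i<j$ satisfies $i<p<j$, because for a shortest counterexample the chord at $v_{i+1}$ would be a shorter one. Hence $p=q$ and the chords are $v_iv_{2q-i}$. If $q\geq3$, then $v_1v_2v_{2q-2}v_{2q-1}$ is an alternating cycle avoiding $z$.
\end{proof}

In each setting we will define a Borel preorder $\to$ on the colors of each component, in which no three colors are pairwise incomparable. Call one of its classes \emph{terminal} if no other class is reachable from it. The number $j$ of terminal classes is at most $2$. If $r$ is odd, the induction lets us assume that every color lies in a terminal class of least size. Then $j$ divides $k$, so $j=1$.

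A switchboard \emph{settles} a cell if its routings give the cell at most $j$ different colors. It is enough to find levels $0=n_0<n_1<\cdots$ and a Borel choice of a switchboard to level $n_i$ on every $n_{i+1}$-cell such that, off a small set, every vertex lies in a settled $n_i$-cell for infinitely many $i$.

Indeed, consider the ways to color all these cells of a component consistently with the switchboards. By compactness there is at least one. Two different ones disagree on all large cells containing a given vertex, so there are at most $j$. Each yields a perfect matching, in which every vertex uses the edge of its own color. Their average is a solution.

\emph{Category.} Put $a\to b$ if every cell of the component is given color $b$ by an $a$-routing of some larger cell. This is a preorder, since routings compose.

Call a cell \emph{rigid} for a triple of colors if no routing for one of the three gives it another of the three. By Claim \ref{cl:triple}, a component has at most three $n$-cells which are rigid for a given triple. So off a smooth set there are no rigid cells. A routing which gives a cell color $b$ also gives that color to the cells inside it. Applying the pigeonhole principle to an exhausting sequence of cells, we see that every triple contains distinct colors with $a\to b$.

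Now choose one color from each terminal class. Every color leads to a chosen one, so every cell is settled by a switchboard on some larger cell. We can therefore choose the levels and the switchboards generically.

\emph{Measure.} Components on which the Radon--Nikodym cocycle is summable are smooth. On the others, for fixed $n$, the conditional measure of the $n$-cell of $v$ within its $m$-cell tends to $0$ as $m\to\infty$. So we can choose $m(n)>n$ such that the cells which are exceptional in Claim \ref{cl:triple}, over all triples and all $m(n)$-cells, have total measure less than $1/n$.

Define a random switchboard to level $n$ on each $m(n)$-cell as follows. Pick a triple uniformly, route it as in the claim, and route the other colors trivially. Let $P_n(v)(a,b)$ be the probability that the $a$-routing gives color $b$ to the $n$-cell of $v$.

Label the colors at each vertex in a Borel way and pass to a subsequence along which $P_n$ converges weak$^*$ in $L^\infty(\mu)$ to some $P$. As a matrix indexed by colors, $P_n$ is constant on $n$-cells, so $P$ is constant on almost every component. For every triple, the entries of $P_n$ between its distinct members sum to at least $1/\binom k3$ outside a set of measure $1/n$. The same bound holds for $P$ almost everywhere. Let $\to$ be reachability in the Markov chain $P$.

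Let $B$ contain one color from each terminal class. Let $P_n^B$ and $P^B$ be the matrices obtained by routing the colors in $B$ trivially. Then $(P^B)^t(a,B)\to1$ for every $a$. Multiplication is separately weak$^*$ continuous. So, given $\eps>0$, we can choose $t$ and then arbitrarily high levels $l_1,\ldots,l_t$ with $l_{i+1}\geq m(l_i)$ such that
\[\int\sum_{B}\sum_a\Bigl(1-\bigl(P^B_{l_t}\cdots P^B_{l_1}\bigr)(a,B)\Bigr)\,d\mu<\eps .\]

Choose a set $B$ in each $m(l_t)$-cell and compose the corresponding random switchboards independently. The expected measure of the unsettled cells is less than $\eps$. Choosing the best outcome in each $m(l_t)$-cell gives Borel switchboards with the same bound. Do this at step $i$ with $\eps=2^{-i}$ and $l_1\geq n_i$, routing trivially down to level $n_i$, and apply the Borel--Cantelli lemma.
\end{proof}

\subsection{Tutte's condition}\label{sec:tutte}

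For a nonempty finite subset $X$ of a component we define a slack $s(X)=|X|-o(X)$ and a notion of being \emph{reduced}. Complements are taken within the component.

If the component has at least three ends, $o(X)$ is the number of odd components of $G-X$. Let $\hat X$ be the union of $X$ with these components. Then $X$ is reduced if $\hat X$ is connected.

If it has at most two ends, call two perfect matchings \emph{similar} if they meet every finite cut with the same parity. With one end all perfect matchings are similar, and with two ends there are at most two classes. Fix a class and a member $M_0$. Now $o(X)$ is the number of components $C$ of $G-X$, finite or not, with $|M_0\cap\partial C|$ odd. Here $X$ is reduced if every component of $G-X$ has connected complement.

\begin{lemma}\label{lem:tutte}
A matching $N$ extends to a perfect matching if
\begin{equation}\label{eq:slack}
2|N\cap E(X)|\leq s(X)
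\end{equation}
for all reduced $X$. Conversely, \eqref{eq:slack} holds if $N$ extends to a perfect matching, which in the two-ended case must be similar to $M_0$.
\end{lemma}

\begin{proof}
For the converse, each component counted by $o(X)$ sends an edge of the perfect matching into $X$.

A set $X$ which is not reduced splits into smaller sets $X_1,X_2$ with no edges between them and $o(X)\leq o(X_1)+o(X_2)$. With at least three ends, split it along the components of $\hat X$. Otherwise, suppose the complement of a component $C$ is $W_1\sqcup W_2$ with no edges between the parts, and put $X_i=X\cap W_i$. The other components of $G-X$ are components of $G-X_1$ or of $G-X_2$. Since $\partial C=\partial W_1\sqcup\partial W_2$, if $C$ is counted in $o(X)$, then $C\cup W_2$ is counted in $o(X_1)$ or $C\cup W_1$ is counted in $o(X_2)$. By induction, \eqref{eq:slack} holds for all $X$.

Delete the vertices covered by $N$, and suppose that removing a finite set $X'$ leaves $t$ odd components. Let $X$ consist of $X'$ and both endpoints of each edge of $N$ adjacent to these components. Then $o(X)\geq t$, so \eqref{eq:slack} gives $t\leq|X'|$. Tutte's theorem applies.
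\end{proof}

The next two lemmas show that a reduced set meeting many well separated places has large slack.

\begin{lemma}\label{lem:three}
Suppose that every component has at least three ends. For every $K$, there is a partition of $V$ into countably many Borel sets $\Sigma$ such that every finite connected $S$ with $|S\cap\Sigma|\geq2$ has $|\partial S|\geq K|S\cap\Sigma|$.
\end{lemma}

\begin{proof}
A \emph{trifurcation} is a finite connected set whose removal leaves at least three infinite components. Fix a Borel disjoint family $\mathcal T$ of trifurcations with a member in each component, and let $t(S)$ be the number of members contained in $S$.

For finite $S$ we have $t(S)\leq|\partial S|$, by the argument of Burton and Keane \cite{BK}. Contract these members and the infinite components of $G-S$ to points, and take a minimal tree containing the latter points. They include all its leaves, while each contracted trifurcation is a vertex of the tree of degree at least $3$.

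Fix $v$ and let $B_n$ be the ball of radius $n$ around it. We claim that some $B=B_n$ meeting $\bigcup\mathcal T$ has the following property. If a finite connected set $S\ni v$ enters a component of $G-B$ which meets $\bigcup\mathcal T$, then
\[|\partial S\cap E(B)|+t(S\cap B)\geq2K.\]
If not, take counterexamples $S_n$ and a pointwise limit $S$ of a subsequence. Then $\partial S$ and $t(S)$ are finite. Fix $m$ with $\partial S\subseteq E(B_m)$. Along a further subsequence, the components of $G-B_n$ entered by $S_n$ lie in a single component $C$ of $G-B_m$, which therefore contains infinitely many members of $\mathcal T$. Each of these $S_n$ contains a vertex of $C$ adjacent to $B_m$. So $S$ meets $C$, and hence contains it. This is a contradiction.

Let $B(v)$ be the least such ball, and partition $V$ into Borel sets $\Sigma$ on which these balls are pairwise disjoint. For distinct $u,v\in\Sigma$ in one component, $B(u)$ lies in a component of $G-B(v)$ which meets $\bigcup\mathcal T$. So if $|S\cap\Sigma|\geq2$, we may sum the displayed inequality over $S\cap\Sigma$ to get $|\partial S|+t(S)\geq2K|S\cap\Sigma|$.
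\end{proof}

Now suppose that we are in case (2) of Lemma \ref{lem:cases}. A \emph{defect} of $X$ is an edge inside $X$, or an edge between $X$ and a component of $G-X$ which is not a singleton. Let $D(X)$ be the number of defects. We have $r|X|=2|E(X)|+\sum_C|\partial C|$, summed over the components of $G-X$. At most two of these are infinite, and the odd ones other than singletons have $|\partial C|\geq r+2$. Hence
\begin{equation}\label{eq:defect}
s(X)\geq\frac{2D(X)}{r(r+2)}-2 .
\end{equation}

\begin{lemma}\label{lem:defect}
In case \textup{(2)}, for every $K$ and every finite subset $Z$ of a component, there is a finite $F\supseteq Z$ such that every reduced $X$ meeting $Z$ is contained in $F$ or has at least $K$ defects in $E(F)$.
\end{lemma}

\begin{proof}
Otherwise take counterexamples $X_n$ for an exhausting sequence of sets $F$, converging pointwise to some $X\neq\emptyset$. Being a defect is a local property, so $X$ has finitely many defects. Let $Y$ be the union of $X$ and the singleton components of $G-X$. All edges of $\partial Y$ are defects, and the edges inside $Y$ which are not defects form a bipartite graph. As $G$ is odd at infinity, $Y$ is finite.

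Take a finite $B\supseteq X$ such that, for each component $C$ of $G-X$, the neighbors of $X$ in $C$ lie in one connected subset of $B\cap C$. For large $n$ we have $X_n\cap B=X$, and $X_n$ has a vertex $u\notin B$. Let $C$ be the component of $G-X$ containing $u$. The neighbors of $X$ in $C$ lie in one component of $G-X_n$, and this component separates $u$ from $X$. So $X_n$ is not reduced, a contradiction.
\end{proof}

\begin{lemma}\label{lem:two}
In case \textup{(2)}, the two-ended components have a solution.
\end{lemma}

\begin{proof}
If $r$ is odd, we can select a similarity class in a Borel way. Indeed, for a perfect matching $M$, the number $|\partial C|-|M\cap\partial C|$ is even for finite $C$. So it has the same parity for all $C$ which separate the ends, and this parity distinguishes the classes. If $r$ is even, we run the following construction once for each class and take the average.

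For $Z\in\mathcal Z$ of size $k$, let $F(Z)$ be given by Lemma \ref{lem:defect} with $K=r(r+2)(k+1)$, enlarged to contain the neighbors of $Z$. Partition $\mathcal Z$ into countably many Borel subfamilies on which $k$ is constant and the sets $F(Z)$ are disjoint. In each component, use the first subfamily which meets it. For each $Z$ in this subfamily, take the edges meeting $Z$ in some perfect matching of the selected class. Together these edges form a Borel matching $N$.

If a reduced $X$ meets at most one of the sets $Z$, then \eqref{eq:slack} holds by the converse in Lemma \ref{lem:tutte}. If it meets $m\geq2$ of them, then $D(X)\geq Km$, so \eqref{eq:defect} gives $s(X)\geq2km\geq2|N\cap E(X)|$. Thus $N$ extends to a perfect matching. Off a smooth set the subfamily accumulates at both ends, so the uncovered vertices span finite components, and the extension can be chosen Borel.
\end{proof}

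The following argument is modeled on \cite{MU,KL}.

\begin{lemma}\label{lem:baire}
In case \textup{(3)}, and for one-ended components in case \textup{(2)}, there is a Borel perfect matching off an invariant meager set.
\end{lemma}

\begin{proof}
For every $K$ there is a partition of $V$ into countably many Borel sets $\Sigma$ such that
\[|X\cap\Sigma|\leq\max\{1,s(X)/K\}\quad\text{for all reduced }X.\]
In case (3) this follows from Lemma \ref{lem:three}, since $r|X|\geq r\,o(X)+|\partial\hat X|$. In case (2), apply Lemma \ref{lem:defect} to singletons, make the resulting sets disjoint on each part, and use \eqref{eq:defect}. We may assume that distinct points of a part are at distance at least $3$.

For each $n$, generically choose a part $\Sigma_n$ of the partition for $K_n=2^{n+2}$. Then $\bigcup_n\Sigma_n$ contains an invariant comeager set. We build Borel matchings $N_n$, each extending to a perfect matching, starting from $N_0=\emptyset$. For every $v\in\Sigma_n$, take the least edge at $v$ which lies in a perfect matching containing $N_n$. Add all these edges to $N_n$ to obtain $N_{n+1}$.

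Let $X$ be reduced. If $|X\cap\Sigma_n|\leq1$, then $E(X)$ contains at most one new edge, and \eqref{eq:slack} holds for $N_{n+1}$ by the choice of that edge. Otherwise $s(X)\geq K_n$, and
\[2|N_{n+1}\cap E(X)|\leq2\sum_{i\leq n}|X\cap\Sigma_i|\leq2\sum_{i\leq n}\frac{s(X)}{K_i}\leq s(X).\]
So the induction continues by Lemma \ref{lem:tutte}, and $\bigcup_nN_n$ is the required matching.
\end{proof}

\subsection{Hyperfinite graphs}\label{sec:measure}

In this subsection graphs may have \emph{half-edges}, each attached to a single vertex. A half-edge counts toward the degree, lies in $\partial S$ if it is attached to $S$, and may be used in a perfect matching. Edmonds' theorem remains true: end each half-edge in a new vertex which need not be covered. A \emph{bond} is a minimal nonempty edge cut. Each edge lies in only finitely many bonds of any given finite size \cite[Proposition 4.1]{TW}.

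\begin{lemma}\label{lem:measure}
Let $G$ be a strict $\mu$-hyperfinite Borel $r$-graph in which every component contains an odd cycle or a half-edge. Assume one of the following.
\begin{itemize}
\item[(a)] There are no half-edges and every component is one-ended.
\item[(b)] For all $L,\eta>0$ there is a Borel $\theta:V\to(0,1)$ with $\theta(S)\leq\eta$ for every finite connected $S$ with $|\partial S|<L$.
\end{itemize}
Then $G$ has a Borel perfect matching off an invariant null set.
\end{lemma}

\begin{proof}
Let $\mathcal K\subseteq L^2(\bar\mu)$ be the set of functions which satisfy Edmonds' conditions on almost every component. It is nonempty, convex and weakly compact. Let $d(x)=\int\min\{x,1-x\}\,d\bar\mu$. We show that for every $x\in\mathcal K$ and $0<\eps<1$ there is $x'\in\mathcal K$ with
\begin{equation}\label{eq:step}
d(x')\leq4\eps\qquad\text{and}\qquad\|x'-x\|_1\leq2d(x)+5\eps .
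\end{equation}
Iterating with summable values of $\eps$ gives a Cauchy sequence in $L^1$, whose limit is a $\{0,1\}$-valued point of $\mathcal K$.

Put $\eta=\eps/(r+1)$ and $L=1/\eta$. A connected odd set $S$ with $|\partial S|<L$ is \emph{critical} if we are in case (b), or if we are in case (a) and $\partial S$ is a bond.

\begin{claim}\label{cl:absorb}
There is a Borel $\theta:V\to(0,1)$, with $\theta(S)\leq\eta$ for critical $S$ in case \textup{(b)}, such that the following holds. If a Borel $y:E\to[0,1]$ satisfies $|y(\partial v)-1|\leq\theta(v)$ for all $v$ and $y(\partial S)\geq1-\eta$ for all critical $S$, then some $x'\in\mathcal K$ has $|x'-y|\leq2\eps$.
\end{claim}

\begin{proof}
For each $v$ choose a finitely supported $g_v:E\to[-1,1]$ whose sum is $1$ at $v$ and $0$ at every other vertex. To do so, alternate $\pm1$ along a path from $v$ to a half-edge or an odd cycle, and $\pm\frac12$ around the cycle. Partition $V$ into countably many Borel sets on which the $g_v$ have disjoint supports. Taking $\theta$ small enough on each set gives $\sum_v\theta(v)|g_v|\leq\eps/r-\eta$. Put
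\[x'=(1-\eps)\Bigl(y+\sum_v\bigl(1-y(\partial v)\bigr)g_v\Bigr)+\frac\eps r .\]
Then $x'(\partial v)=1$, $|x'-y|\leq2\eps$, and $x'\geq(1-\eps)y+\eta$.

Every odd set has an odd connected component $S$. In case (a), either a finite component of the complement of $S$ is odd, or the union of $S$ with all such components is odd. The boundaries of these sets are bonds contained in $\partial S$. So in both cases it suffices to check $x'(\partial S)\geq1$ when $|\partial S|\geq L$, where it is clear, and when $S$ is critical and not a singleton. In the latter case strictness gives
\[x'(\partial S)\geq(1-\eps)(1-\eta)+(r+2)\eta\geq1.\qedhere\]
\end{proof}

Let $N_0$ be a $\{0,1\}$-valued function with $\|x-N_0\|_1=d(x)$. The function $\|\cdot-N_0\|_1$ is affine and weakly continuous on $\mathcal K$, so it is minimized at an extreme point $\bar x$.

On almost every component we can choose, in a Borel way, a distribution $\nu$ on perfect matchings with mean $\bar x$. This is the fixed point property of hyperfinite relations \cite{Zim}. Explicitly, choose such a distribution for each class of a finite Borel subrelation, and take a weak$^*$ limit of the cylinder probabilities along an exhausting sequence of subrelations.

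Define the \emph{length} of an edge to be the minimum of $\theta$ on its endpoints. Let $M,M'$ be independent samples of $\nu$.

\begin{claim}\label{cl:long}
On almost every component, almost surely, every ray in $M\triangle M'$ has infinite length.
\end{claim}

\begin{proof}
Call a component of $M\triangle M'$ \emph{short} if it contains a ray of finite length. We \emph{mark} one edge of each short component. If its total length is finite, mark the least of its longest edges. Otherwise it has exactly one end of finite length, and we mark the edge at which the length accumulated from that end first exceeds $1$.

Fix a Borel $Z\subseteq E$. On each short component with mark in $Z$, let $M^+$ be whichever of $M,M'$ contains the mark, and let $M^-$ be the other. Elsewhere let both equal $M$. The means of $M^+$ and $M^-$ lie in $\mathcal K$. By the symmetry between $M$ and $M'$, their average is $\bar x$. Since $\bar x$ is extreme, $\mathbb E[M^+(e)-M^-(e)]=0$ for almost every $e$.

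Take a refining sequence of finite Borel partitions of $E$ which separates points, and let $Z$ run through the parts containing $e$. Then $M^+(e)-M^-(e)$ converges to the indicator of the event that $e$ is marked. So almost every edge is marked with probability $0$.
\end{proof}

Let $\rho_{M,M'}$ be the largest pseudometric on the component, with $\infty$ allowed, subject to two conditions. The endpoints of each edge of $M\triangle M'$ are at distance at most its length. In case (a), moreover, all endpoints of edges of $\partial S$ are within $\eta$ of each other whenever $S$ is critical. Each vertex is involved in finitely many conditions of the second kind. So by Claim \ref{cl:long}, balls of radius $1$ are almost surely finite.

By hyperfiniteness there is a finite Borel subrelation, whose classes we call \emph{tiles}, with the following property. With probability at least $1-\eps^2$, over $M$, $M'$ and a $\bar\mu$-random edge, the balls of radius $1$ around the endpoints of the edge lie in one tile.

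Suppose that for each tile $A$ we are given a perfect matching $M_A$ of its component. Only its edges meeting $A$ will matter. For $v\in A$ put
\[\lambda(v)=\min\{1,\rho_{M,M_A}(v,V\setminus A)\}.\]
For an edge or half-edge $e$ within a tile, let $\lambda(e)$ be the minimum of $\lambda$ on its endpoints. On edges between tiles let $\lambda=0$. Choose $t\in(0,1)$ uniformly and independently of $M$. Let $Y$ agree with $M_A$ on the edges $e$ within $A$ which have $\lambda(e)>t$, and with $M$ on all other edges. Let $y$ be the mean of $Y$ over $M$ and $t$.

We check that Claim \ref{cl:absorb} applies to $y$. At $v\in A$, every edge $e$ of $M\triangle M_A$ has $\lambda(v)-\theta(v)\leq\lambda(e)\leq\lambda(v)$. For $t$ outside this interval, $Y$ has degree $1$ at $v$, and for all $t$ the degree is $0$, $1$ or $2$. So $|y(\partial v)-1|\leq\theta(v)$.

Let $S$ be critical. In case (b), with probability at least $1-\theta(S)\geq1-\eta$ all vertices of $S$ have degree $1$ in $Y$, and then $Y$ meets $\partial S$. In case (a), suppose first that all endpoints of $\partial S$ lie in one tile $A$. Then the values of $\lambda$ on $\partial S$ lie in an interval of length $\eta$, and for $t$ outside it $Y$ agrees on $\partial S$ with $M$ or with $M_A$. If instead the endpoints lie in several tiles, then $\lambda\leq\eta$ on $\partial S$, and $Y$ agrees there with $M$ for $t>\eta$. In every case $y(\partial S)\geq1-\eta$.

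It remains to choose the $M_A$. Let $N$ equal $M_A$ on the edges within each tile $A$, and $N_0$ on edges between tiles. If each $M_A$ has distribution $\nu$, then
\[\mathbb E\|N-N_0\|_1\leq\|\bar x-N_0\|_1\leq d(x)\qquad\text{and}\qquad\mathbb E\|y-N\|_1\leq\eps^2.\]
On the edges within $A$, both $y$ and $N$ depend only on $M_A$, and between tiles they do not depend on these choices at all. Choosing the best option in each tile, we get a Borel choice with
\[\|N-N_0\|_1+\eps^{-1}\|y-N\|_1\leq d(x)+\eps .\]
In particular $\|y-N\|_1\leq2\eps$. The point $x'$ given by Claim \ref{cl:absorb} now satisfies \eqref{eq:step}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
By Lemmas \ref{lem:cases}, \ref{lem:tower}, \ref{lem:two}, \ref{lem:baire} and \ref{lem:measure}(a), only the measure setting of case (3) remains.

Call a set a \emph{blob} if it is the union of a non-decreasing sequence of tight sets. Blobs are connected and have at most $r$ boundary edges, and increasing unions of blobs are blobs. By a greedy exhaustion of the measure of the edges inside classes, there is a Borel equivalence relation whose classes are blobs and which is maximal with this property up to null sets.

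A component which is itself a blob contains at most $r$ members of the family $\mathcal T$ from Lemma \ref{lem:three}, so it is smooth. We may thus assume that every class $B$ has nonempty finite boundary. Contract each class $B$ and attach $r-|\partial B|$ half-edges to it. This gives an $r$-regular Borel graph $H$, which is hyperfinite for the pushforward of $\mu$.

Given a finite set of vertices of $H$, replace each of its blobs by a large tight subset. This gives a finite set in $G$ with the same parity and the same number of boundary edges, which is connected if the original set was. Hence $H$ is an $r$-graph, and its tight sets come from blobs of $G$. By maximality, $H$ is strict off a null set.

Solutions of $H$ lift to $G$. Indeed, compactness applied to the tight subsets of a class $B$ shows that for each $e\in\partial B$, some matching covers $B$ and meets $\partial B$ only in $e$. If $B$ has a half-edge, then some matching covers $B$ and avoids $\partial B$. These matchings can be chosen in a Borel way, since each class has a distinguished finite set of boundary edges.

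The components of $H$ with no odd cycle and no half-edge are covered by \cite{BCW}. For the others we verify condition (b). Given $L$ and $\eta$, let $\Sigma_0,\Sigma_1,\ldots$ be the partition from Lemma \ref{lem:three} with $K=L$. A finite connected set in $G$ with fewer than $L$ boundary edges meets each $\Sigma_i$ at most once. Choose a vertex $v_B$ in each class $B$, and put $\theta(B)=\min\{\eta,1\}2^{-i-1}$ if $v_B\in\Sigma_i$. This function is as required, and Lemma \ref{lem:measure} completes the proof.
\end{proof}

\subsection{$f$-factors}\label{sec:factor}

We use the standard reduction of factors to perfect matchings, padded so that no even denominator appears.

\begin{proof}[Proof of Theorem \ref{th:factor}]
On each component, $x$ is the mean of a random $f$-factor. This follows by compactness from the description of the simple $b$-matching polytope \cite[Chapter 33]{Sch}, applied to finite subgraphs.

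Let $f'(v)$ be whichever of $f(v)$ and $f(v)+1$ is odd. Replace each vertex $v$ by $f'(v)$ copies, and if $f(v)$ is even, add one more vertex adjacent to all of them. Replace each edge $e=uv$ by two adjacent vertices $e_u,e_v$, joined to all copies of $u$ and of $v$ respectively. A perfect matching of the new graph determines an $f$-factor of $G$, consisting of those $e$ for which $e_ue_v$ is unused.

Conversely, take a random $f$-factor with mean $x$ and assign the copies of each vertex uniformly at random. This gives a random perfect matching in which every edge has probability $1-x(e)$, $x(e)/f'(v)$ or $1/f'(v)$. As the degrees are bounded, these numbers have a common odd denominator $r$. Replacing each edge of probability $p$ by $rp$ parallel edges gives a Borel $r$-graph, which is hyperfinite wherever $G$ is.

Enumerate the new vertices lying over the component of each $v$ by countably many Borel maps. Theorem \ref{th:main}, transferred along these maps as at the start of this section, gives a Borel matching covering all of these vertices for $v$ outside a small set. This matching yields the required $f$-factor.
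\end{proof}

\begin{thebibliography}{BCW24}

\bibitem[BSW85]{BSW}
B.~Bollob\'as, A.~Saito, and N.~C. Wormald, \emph{Regular factors of regular graphs}, J. Graph Theory \textbf{9} (1985), 97--103.

\bibitem[BCW24]{BCW}
M.~Bowen, C.~T. Conley, and F.~Weilacher, \emph{Measurable regular subgraphs}, arXiv:2408.09597 (2024).

\bibitem[BKS21]{BKS}
M.~Bowen, G.~Kun, and M.~Sabok, \emph{Perfect matchings in hyperfinite graphings}, arXiv:2106.01988 (2021).

\bibitem[BPZ22]{BPZ}
M.~Bowen, A.~Poulin, and J.~Zomback, \emph{One-ended spanning trees and definable combinatorics}, arXiv:2210.14300 (2022).

\bibitem[BK89]{BK}
R.~M. Burton and M.~Keane, \emph{Density and uniqueness in percolation}, Comm. Math. Phys. \textbf{121} (1989), 501--505.

\bibitem[CK13]{CK}
C.~T. Conley and A.~S. Kechris, \emph{Measurable chromatic and independence numbers for ergodic graphs and group actions}, Groups Geom. Dyn. \textbf{7} (2013), 127--180.

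\bibitem[CM17]{CM}
C.~T. Conley and B.~D. Miller, \emph{Measurable perfect matchings for acyclic locally countable Borel graphs}, J. Symb. Log. \textbf{82} (2017), 258--271.

\bibitem[CL17]{CL}
E.~Cs\'oka and G.~Lippner, \emph{Invariant random perfect matchings in Cayley graphs}, Groups Geom. Dyn. \textbf{11} (2017), 211--243.

\bibitem[Edm65]{Edm}
J.~Edmonds, \emph{Maximum matching and a polyhedron with $0,1$-vertices}, J. Res. Nat. Bur. Standards Sect. B \textbf{69B} (1965), 125--130.

\bibitem[KL23]{KL}
A.~Kastner and C.~Lyons, \emph{Baire measurable matchings in non-amenable graphs}, arXiv:2310.20047 (2023).

\bibitem[KM04]{KM}
A.~S. Kechris and B.~D. Miller, \emph{Topics in orbit equivalence}, Lecture Notes in Mathematics, vol. 1852, Springer, 2004.

\bibitem[Kun21]{Kun}
G.~Kun, \emph{The measurable Hall theorem fails for treeings}, arXiv:2106.02013 (2021).

\bibitem[Lac88]{Lac}
M.~Laczkovich, \emph{Closed sets without measurable matching}, Proc. Amer. Math. Soc. \textbf{103} (1988), 894--896.

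\bibitem[Mar16]{Mar}
A.~S. Marks, \emph{A determinacy approach to Borel combinatorics}, J. Amer. Math. Soc. \textbf{29} (2016), 579--600.

\bibitem[MU16]{MU}
A.~Marks and S.~Unger, \emph{Baire measurable paradoxical decompositions via matchings}, Adv. Math. \textbf{289} (2016), 397--410.

\bibitem[Pet91]{Pet}
J.~Petersen, \emph{Die Theorie der regul\"aren graphs}, Acta Math. \textbf{15} (1891), 193--220.

\bibitem[Sch03]{Sch}
A.~Schrijver, \emph{Combinatorial optimization: polyhedra and efficiency}, Springer, 2003.

\bibitem[TW93]{TW}
C.~Thomassen and W.~Woess, \emph{Vertex-transitive graphs and accessibility}, J. Combin. Theory Ser. B \textbf{58} (1993), 248--268.

\bibitem[Tut50]{Tut}
W.~T. Tutte, \emph{The factorization of locally finite graphs}, Canad. J. Math. \textbf{2} (1950), 44--49.

\bibitem[Zim77]{Zim}
R.~J. Zimmer, \emph{Hyperfinite factors and amenable ergodic actions}, Invent. Math. \textbf{41} (1977), 23--31.

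\end{thebibliography}

\end{document}
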